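\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\boldsubsection}[1]{\par\medskip\noindent\textbf{#1.}}

\begin{document}
\title{A short proof of exact results on traces of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(n,s)$ be the largest $m$ such that any $m$ distinct subsets of an $n$-element set leave at least $m-s$ distinct traces on some $(n-1)$-element subset. Li, Ma and Rong proved for $d\ge 50$ that
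\[
m(n,2^{d-1}-c)=\begin{cases}
\frac{2^d-c}{d}\,n &\text{if } 1\le c\le d-1 \text{ and } d\mid n,\\[2pt]
\frac{2^d-d-1/2}{d}\,n &\text{if } c=d \text{ and } 2d\mid n.
\end{cases}
\]
We give a short proof, which works for every $d\ge 6$. Its main step is one inequality, checked vertex by vertex, that relates the sets leaving a $d$-element neighborhood to the sets missing from it. The method also gives a short proof that $m(n,11)=5.3n$ when $10\mid n$.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{trace} of a family $\F\subseteq 2^{[n]}$ on a set $T\subseteq[n]$ is $\F_{|T}=\{F\cap T:F\in\F\}$. The arrow relation
\[
(n,m)\rightarrow(a,b)
\]
means that any $m$ or more distinct subsets of $[n]$ leave at least $b$ distinct traces on some $a$-element set. This paper concerns the case $a=n-1$.

\subsection{Background}
The study of this case goes back to Bondy \cite{B}. For an account of the area, see the survey \cite{LMRsurvey}.

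\begin{problem}[F\"uredi and Pach \cite{FP}; Frankl and Tokushige \cite{FT}]
Find the largest integer $m=m(n,s)\le 2^n$ for which $(n,m)\rightarrow(n-1,m-s)$, or at least the limit $m(s)=\lim_{n\to\infty}m(n,s)/n$.
\end{problem}

The limit exists \cite{WF}, and most of its known values have $s$ just below a power of two. For $c<d$, the formula $m(2^{d-1}-c)=(2^d-c)/d$ was proved by Frankl \cite{F} when $c=1$, by Watanabe and Frankl \cite{WF} when $c=2$, and by Piga and Sch\"ulke \cite{PS} when $c\in\{3,4\}$ or $c\le d/4$. Piga and Sch\"ulke also showed that it fails at $c=d$. For $1\le c\le d$, put
\[
\beta=\beta(d,c)=\begin{cases}
\frac{2^d-c}{d} &\text{if } c\le d-1,\\[2pt]
\frac{2^d-d-1/2}{d} &\text{if } c=d.
\end{cases}
\]

\begin{theorem}[Li, Ma and Rong \cite{LMR}]\label{thm:LMR}
Let $d\ge 50$ and $1\le c\le d$. Suppose that $d\mid n$, and that $2d\mid n$ if $c=d$. Then $m(n,2^{d-1}-c)=\beta n$, and hence $m(2^{d-1}-c)=\beta$.
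\end{theorem}

Li, Ma and Rong asked whether $50$ can be lowered to $6$. Independently, Reiher and Sch\"ulke \cite{RS} settled the range $c\le d-1$ for every $d$. Both papers also prove, by separate arguments, the conjecture of Watanabe and Frankl \cite{WF} that $m(11)=5.3$. This is the case $d=c=5$.

\subsection{Our results}
We give a short proof of Theorem~\ref{thm:LMR} that also answers the question above.

\begin{theorem}\label{thm:main}
Let $d\ge 6$ and $1\le c\le d$. Suppose that $d\mid n$, and that $2d\mid n$ if $c=d$. Then $m(n,2^{d-1}-c)=\beta n$, and hence $m(2^{d-1}-c)=\beta$.
\end{theorem}

As far as we know, the cases $6\le c=d\le 49$ are new. With a little more work the same argument recovers the value of $m(11)$.

\begin{theorem}[\cite{LMR,RS}]\label{thm:11}
If $10\mid n$, then $m(n,11)=5.3n$.
\end{theorem}

We quote only two classical results, Frankl's reduction to hereditary families and Katona's weighted form of the Kruskal--Katona theorem. Counting sets by vertex weights is Frankl's idea \cite{F}. The framework of Section~\ref{sec:reduce} is that of Piga and Sch\"ulke \cite{PS}: disjoint clusters, a gain of $\frac16$ from an extra neighbor, and an unequal sharing of pairs that leave a cluster. The complements of the sets missing from a cluster are also considered in \cite{PS} and \cite{LMR}.

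The new step is to apply Frankl's weights a second time, to this family of complements, and to add twice the weight that a vertex receives from sets leaving the cluster. The sum has the same lower bound at every vertex of the cluster (Lemma~\ref{lem:key}). Adding up these bounds gives both cases of the theorem at once, including the term $\frac12$. This replaces the separate treatment of intersecting and isolated piles in \cite{LMR}, together with the bounds there on the number of good vertices and on the missing sets. It also avoids the overlapping conglomerates and the strengthened induction of \cite{RS}. In the range of Theorem~\ref{thm:LMR}, the numerical estimates reduce to $7\log_2 d\le d$.

\boldsubsection{Structure of the paper}
Section~\ref{sec:prelim} contains the two quoted results and the extremal constructions. Section~\ref{sec:reduce} reduces the lower bound to a statement about one cluster, which Section~\ref{sec:cluster} proves for $d\ge7$. Section~\ref{sec:small} treats $d=6$ and $d=5$, and Section~\ref{sec:remarks} has some closing remarks. Appendix~\ref{app} checks two inequalities for $d\le 36$. Neither Section~\ref{sec:small} nor the appendix is needed for Theorem~\ref{thm:LMR}.

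\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and hereditary families}
A family is \emph{hereditary} if it contains all subsets of its members. For a family $\F$ and a vertex $x$, the \emph{link} is $\F(x)=\{F\setminus\{x\}:x\in F\in\F\}$ and the \emph{degree} is $\deg_\F(x)=|\F(x)|$. The least degree is denoted by $\delta(\F)$. The \emph{neighborhood} $N(x)$ is the union of the members of $\F$ that contain $x$. The \emph{weight} of $x$ is
\[
w_\F(x)=\sum_{x\in F\in\F}\frac1{|F|}=\sum_{H\in\F(x)}\frac1{|H|+1}.
\]
If $\F$ is hereditary and non-empty, then its links are hereditary, $\deg_\F(x)\le|\F|/2$ for all $x$, and
\begin{equation}\label{eq:sum}
\sum_x w_\F(x)=|\F|-1.
\end{equation}

\begin{lemma}[Frankl \cite{F}]\label{lem:frankl}
The relation $(n,m)\rightarrow(a,b)$ holds if and only if every hereditary family $\F\subseteq2^{[n]}$ of size $m$ satisfies $|\F_{|T}|\ge b$ for some $a$-element set $T\subseteq[n]$.
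\end{lemma}

For hereditary $\F$, the trace on $[n]\setminus\{x\}$ has size $|\F|-\deg_\F(x)$. Also, a hereditary family can be enlarged one set at a time without lowering any degree. Hence, for $s<2^{n-1}$,
\begin{equation}\label{eq:reduction}
m(n,s)+1=\min\bigl\{|\F|:\F\subseteq2^{[n]}\text{ is hereditary and }\delta(\F)\ge s+1\bigr\}.
\end{equation}

\subsection{Constructions}
The upper bounds come from two known families (see \cite{PS}). Partition $[n]$ into blocks of size $d$, and start with all subsets of all blocks.

\begin{constr}\label{con:one}
Let $c\le d-1$. If $c\ge2$, delete each block and $c-2$ of its $(d-1)$-element subsets.
\end{constr}

\begin{constr}\label{con:two}
Let $c=d$ and $2d\mid n$, and mark one vertex in each block. Delete each block and its $d-1$ subsets of size $d-1$ that contain the marked vertex. Then add the pairs of a perfect matching on the marked vertices.
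\end{constr}

Both families are hereditary and have $\beta n+1$ members. In both, the degree of each vertex drops from $2^{d-1}$ by at most $c-1$. So \eqref{eq:reduction} gives the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:11}.

\subsection{Colexicographic order}
Let $b(i)$ be the number of ones in the binary expansion of $i$, so that $b(i)\le\log_2(i+1)$. The finite sets of positive integers, listed in colexicographic order, have sizes $b(0),b(1),b(2),\dots$. Katona's theorem can therefore be stated as follows.

\begin{theorem}[Katona \cite{K}]\label{thm:katona}
If $\mathcal H$ is a hereditary family and $f\colon\{0,1,2,\dots\}\to\mathbb R$ is non-increasing, then $\sum_{H\in\mathcal H}f(|H|)\ge\sum_{i=0}^{|\mathcal H|-1}f(b(i))$.
\end{theorem}

Put $W(r)=\sum_{i=0}^{r-1}\frac1{b(i)+1}$. By Theorem~\ref{thm:katona}, a vertex of degree $r$ in a hereditary family has weight at least $W(r)$. We have $W(2^{d-1})=\sum_i\binom{d-1}{i}\frac1{i+1}=\frac{2^d-1}{d}$ and $b(2^{d-1}-1-i)=d-1-b(i)$, so
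\begin{equation}\label{eq:W}
W(2^{d-1}-c+1)=\frac{2^d-1}{d}-\sum_{i=0}^{c-2}\frac1{d-b(i)}=\frac{2^d-c}{d}-\frac1d\sum_{i=0}^{c-2}\frac{b(i)}{d-b(i)}.
\end{equation}

\begin{lemma}\label{lem:num}
\textup{(a)} If $d\ge5$ and $1\le c\le d$, then $W(2^{d-1}-c+1)>\beta-\frac16$.

\textup{(b)} If $d\ge7$ and $1\le r<d$, then $W(r)\ge1+\frac{3(r-1)}{d}$, with equality only for $r=1$.
\end{lemma}

\begin{proof}
If $d\ge37$, then $b(i)\le\log_2d\le d/7$ for all $i<d$. So each of the $c-1<d$ terms of the last sum in \eqref{eq:W} is at most $\frac16$, which gives (a). The first term of $W(r)$ is $1$ and the others exceed $\frac3d$, which gives (b). Smaller $d$ are checked in Appendix~\ref{app}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:11}: reducing to Theorem~\ref{thm:cluster}}\label{sec:reduce}

By \eqref{eq:reduction} and the constructions, it remains to prove the following bound.

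\begin{theorem}\label{thm:lower}
Let $d\ge6$ and $1\le c\le d$, or let $d=c=5$. If $\F\subseteq2^{[n]}$ is hereditary and $\delta(\F)\ge2^{d-1}-c+1$, then $|\F|\ge\beta n+1$.
\end{theorem}

Fix such $d$, $c$ and $\F$. Since $2^{d-1}-c+1>2^{d-2}$, every neighborhood has at least $d$ elements. Call a vertex $x$ \emph{light} if $|N(x)|=d$.

\begin{lemma}\label{lem:vertex}
Every vertex has weight greater than $\beta-\frac16$, and every vertex that is not light has weight greater than $\beta$.
\end{lemma}

\begin{proof}
Put $r=2^{d-1}-c+1$. Let $f(1)=\frac13$, and let $f(i)=\frac1{i+1}$ for $i\ne1$. This function is positive and non-increasing. The link $\F(x)$ has at least $r$ members, of which $|N(x)|-1$ are singletons. Exactly $d-1$ integers $i<r$ have $b(i)=1$. Theorem~\ref{thm:katona} therefore gives
\[
w_\F(x)-\frac{|N(x)|-1}{6}=\sum_{H\in\F(x)}f(|H|)\ge\sum_{i=0}^{r-1}f(b(i))=W(r)-\frac{d-1}{6}.
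\]
Now apply Lemma~\ref{lem:num}(a).
\end{proof}

\begin{definition}
Fix a maximal collection of pairwise disjoint neighborhoods of light vertices. Its members are called \emph{clusters}.
\end{definition}

The weight $w_\F(x)$ is what $x$ receives when each non-empty member of $\F$ shares one unit equally among its elements. We change this rule for some pairs. Let $z$ be a light vertex that lies in no cluster. By maximality, $N(z)$ contains a vertex $y$ of some cluster. Choose one such $y$, and let the pair $\{y,z\}\in\F$ give $\frac13$ to $y$ and $\frac23$ to $z$. Do this for every such $z$. No pair is chosen twice, because $z$ is its only element outside the clusters. Let $u(x)$ be the total that $x$ receives under the new rule.

\begin{theorem}\label{thm:cluster}
Every cluster $P$ satisfies $\sum_{y\in P}u(y)\ge\beta d$.
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower} (assuming Theorem~\ref{thm:cluster})]
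Let $z$ lie in no cluster. Then $u(z)=w_\F(z)+\frac16$ if $z$ is light, and $u(z)=w_\F(z)$ otherwise. In both cases $u(z)>\beta$ by Lemma~\ref{lem:vertex}. The clusters are disjoint and have $d$ elements each, so $|\F|-1=\sum_xu(x)\ge\beta n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cluster}: the weight of a cluster}\label{sec:cluster}

Fix a cluster $P=N(x)$. Call a member of $\F$ \emph{external} if it is not contained in $P$. For $y\in P$, let $e(y)$ be the number of external sets containing $y$, and let $E(y)$ be the total that $y$ receives from them. Put $E=\sum_{y\in P}E(y)$. The sets missing from $P$ are recorded by the hereditary family
\[
\D=\{A\subseteq P:P\setminus A\notin\F\}.
\]
Define the integer $j$ by $|\D|=c-1+j$. Then $\F$ has $2^d-c-j$ non-empty members inside $P$, so
\[
\sum_{y\in P}u(y)=2^d-c-j+E.
\]
If $j\le0$, this is at least $\beta d$. From now on let $j\ge1$. It suffices to prove that
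\begin{equation}\label{eq:goal}
E\ge j+\frac{d-c-1}{2},
\end{equation}
because the last fraction is non-negative for $c\le d-1$ and equals $-\frac12$ for $c=d$.

Exactly $|\D|-\deg_\D(y)$ subsets of $P$ contain a given $y\in P$ and are missing from $\F$. Hence $\deg_\F(y)=2^{d-1}-|\D|+\deg_\D(y)+e(y)$, and the minimum degree condition gives
\begin{equation}\label{eq:deg}
\deg_\D(y)+e(y)\ge j\qquad\text{for all }y\in P.
\end{equation}
Since $e(x)=0$, we get $j\le\deg_\D(x)\le|\D|/2=(c-1+j)/2$. It follows that
\begin{equation}\label{eq:small}
j\le c-1\qquad\text{and}\qquad\deg_\D(y)\le|\D|/2\le c-1\quad\text{for all }y\in P.
\end{equation}

\begin{lemma}\label{lem:ext}
Let $d\ge6$, and let $y\in P$ satisfy $E(y)<2$. Then every external set containing $y$ has at most four elements and shares its unit equally.
\end{lemma}

\begin{proof}
Suppose that $y$ lies in an external set $F$ with $|F|\ge5$, and take $z\in F\setminus P$. The subsets of $F$ of sizes $2$, $3$ and $4$ that contain $y$ and $z$ give $y$ at least $\frac13+\frac33+\frac34>2$, a contradiction. So every external set containing $y$ has at most four elements and gives $y$ at least $\frac14$. In particular, $e(y)<8$.

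Suppose that a pair $\{y,z\}$ is shared unequally. Then $z\notin P$ and $|N(z)|=d$, so at most $2^{d-2}$ members of $\F$ contain $z$ but not $y$. Hence at least $2^{d-2}-c+1>8$ members contain both. They are all external, a contradiction.
\end{proof}

\begin{lemma}[key lemma]\label{lem:key}
If $d\ge7$, then every $y\in P$ satisfies
\[
w_\D(y)+2E(y)\ge1+\frac{3(j-1)}{d}.
\]
\end{lemma}

\begin{proof}
The right side is less than $4$ by \eqref{eq:small}, so we may assume that $E(y)<2$. By Lemma~\ref{lem:ext}, $y$ receives at least $\frac14$ from each external set containing it, and $\frac12$ from each external pair containing it. Let $r=\deg_\D(y)$, so that $e(y)\ge j-r$ by \eqref{eq:deg}.

If $r=0$, then $y$ lies in at least $j\ge1$ external sets. One of them is a pair, as $\F$ is hereditary. So $2E(y)\ge1+\frac{j-1}{2}\ge1+\frac{3(j-1)}{d}$.

If $r\ge1$, then Theorem~\ref{thm:katona}, \eqref{eq:small} and Lemma~\ref{lem:num}(b) give $w_\D(y)\ge W(r)\ge1+\frac{3(r-1)}{d}$. Add to this the bound $2E(y)\ge\frac{e(y)}{2}\ge\frac{3e(y)}{d}\ge\frac{3(j-r)}{d}$.
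\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cluster} for $d\ge7$]
Sum Lemma~\ref{lem:key} over the $d$ vertices of $P$, and apply \eqref{eq:sum} to $\D$. This gives
\[
(c+j-2)+2E\ge d+3(j-1),
\]
which is \eqref{eq:goal}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main} for $d\ge7$, and so of Theorem~\ref{thm:LMR}.

\begin{remark}
For $c=d\ge7$, Construction~\ref{con:two} is the only family attaining equality in Theorem~\ref{thm:lower}. Indeed, equality forces the clusters to cover $[n]$, so that all sets are shared equally. It also forces $j\ge1$ in each cluster, with equality throughout Lemma~\ref{lem:key}. Since $w_\D(x)\ge W(j)$, Lemma~\ref{lem:num}(b) gives $j=1$, and hence $E=\frac12$. So exactly one external set meets $P$, and it is a pair. By \eqref{eq:deg}, $\D$ consists of $\emptyset$ and the singletons of the $d-1$ vertices of $P$ not in this pair.
\end{remark}

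\section{Proof of Theorem~\ref{thm:cluster}: the cases $d=6$ and $d=5$}\label{sec:small}

We keep the notation of Section~\ref{sec:cluster} and prove \eqref{eq:goal} in the two remaining cases. Let $\nu(y)=|N(y)\setminus P|$ be the number of external pairs containing $y\in P$.

\subsection{The case $d=6$}
Suppose first that $\D$ has no $3$-element member. Then a vertex of degree $r\ge1$ in $\D$ has $w_\D(y)=1+\frac{r-1}{2}=1+\frac{3(r-1)}{d}$. So the proof of Lemma~\ref{lem:key} applies, and \eqref{eq:goal} follows as before.

Now let $T\in\D$ with $|T|=3$. The number of members of $\D$ not contained in $T$ is $\rho=c+j-9$, and $\rho\le2$ by \eqref{eq:small}. As $\D$ is hereditary, each of them has exactly one element outside $T$. Hence $\sum_{y\in P\setminus T}\deg_\D(y)=\rho$, and every $y\in P\setminus T$ has $e(y)\ge j-\rho=9-c\ge3$. Such a vertex lies in two external pairs, or in one external pair and two external triples. If $E(y)<2$, Lemma~\ref{lem:ext} thus gives $E(y)\ge\frac{e(y)}4+\frac5{12}$, and so
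\[
E(y)\ge\frac{j-\deg_\D(y)}{4}+\frac5{12}.
\]
This bound also holds if $E(y)\ge2$, because $j\le5$. Summing over the three vertices of $P\setminus T$ gives
\[
E\ge\frac{3j-\rho+5}{4}=\frac{2j+14-c}{4}\ge j+\frac{5-c}{2},
\]
where the last step uses $2j\le2c-2\le c+4$. This proves \eqref{eq:goal}. \qed

\subsection{The case $d=c=5$}
Here $1\le j\le4$, and we must show that $4E\ge4j-2$. In place of Lemma~\ref{lem:ext} we use the bound
\begin{equation}\label{eq:five}
4E(y)\ge\min\{e(y),4\}+\min\{\nu(y),4\}\qquad\text{for all }y\in P.
\end{equation}
To prove it, we may assume that $E(y)<2$. As in Lemma~\ref{lem:ext}, every external set containing $y$ then gives it at least $\frac14$. If all pairs containing $y$ are shared equally, then $4E(y)\ge e(y)+\nu(y)$. If $\{y,z\}$ is shared unequally, then at least $12-8=4$ members of $\F$ contain $y$ and $z$. They include the pair and two triples, so they give $y$ at least $\frac33+\frac14$. Adding the other $\nu(y)-1$ external pairs, we get $4E(y)\ge4+\nu(y)$. This proves \eqref{eq:five}. In particular, $4E(y)\ge a+1$ whenever $e(y)\ge a$ and $1\le a\le4$.

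Let $U$ be the union of the members of $\D$. We have $|\D|=4+j\ge5$ and $\deg_\D(x)\ge j$, so at most four members of $\D$ avoid $x$. Therefore $x\in U$ and $|U|\in\{3,4\}$.

Suppose that $|U|=4$. The members of $\D$ avoiding $x$ are $\emptyset$ and three singletons, so the others are $\{x\}$ and $j-1$ pairs containing $x$. By \eqref{eq:deg}, the vertex of $P\setminus U$ has $e(y)\ge j$. In $U\setminus\{x\}$, there are $j-1$ vertices with $e(y)\ge j-2$, and the other $4-j$ have $e(y)\ge j-1$. For $j=1,2,3,4$ this gives $4E\ge2,7,11,14$ respectively, as required.

Suppose that $|U|=3$. Then $P\setminus U=\{y_1,y_2\}$, and $e(y_i)\ge j$ by \eqref{eq:deg}. Let $h$ be the number of vertices of $U$ that lie in an external set. We claim that $\nu(y_i)\ge j-1-h$. Since $\nu(y_i)\ge1$, only the cases with $j-h\ge3$ need an argument.
\begin{itemize}
\item If $j=3$ and $h=0$, then $3\le e(y_i)\le2(2^{\nu(y_i)}-1)$, so $\nu(y_i)\ge2$.
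\item If $j=4$ and $h\le1$, then $\D=2^U$, so $\{y_1,y_2\}\notin\F$. Hence $4\le e(y_i)\le2^h(2^{\nu(y_i)}-1)$, so $\nu(y_i)\ge3-h$.
\end{itemize}
The claim and \eqref{eq:five} give $4E\ge2h+2(2j-1-h)=4j-2$. This completes the proof of Theorem~\ref{thm:cluster}, and with it the proofs of Theorems~\ref{thm:main} and~\ref{thm:11}. \qed

\section{Concluding remarks}\label{sec:remarks}

Together with the earlier results for $c\le4$, Theorems~\ref{thm:main} and~\ref{thm:11} show that $m(2^{d-1}-c)=\beta(d,c)$ whenever $d\ge5$ and $1\le c\le d$. This fails for $d=c=4$, since $m(4)=\frac{17}6<\frac{23}8$ by a result of Watanabe \cite{W}.

The argument goes one step beyond $c=d$. Let $d\ge37$, $c=d+1$ and $\beta=(2^d-d-2)/d$. The proof of Lemma~\ref{lem:num} still gives (a), and it gives (b) for all $r\le d$. Sections~\ref{sec:reduce} and~\ref{sec:cluster} then apply unchanged, and \eqref{eq:goal} reads $E\ge j-1$. Hence $|\F|\ge\beta n+1$. Equality is attained by the subsets of size at most $d-2$ of disjoint $d$-element blocks, so
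\[
m(2^{d-1}-d-1)=\frac{2^d-d-2}{d}\qquad\text{for }d\ge37.
\]
This value was obtained in \cite[Appendix~B]{LMR} conditionally on an open question. It would be interesting to find a form of Lemma~\ref{lem:key} that is sharp for larger $c$.

\appendix
\section{Proof of Lemma~\ref{lem:num} for small $d$}\label{app}

(a) Put $\tau_d=\sum_{i=0}^{d-3}\frac{b(i)}{d-b(i)}$. By \eqref{eq:W}, it suffices to show that
\[
\tau_d<\frac d6\qquad\text{and}\qquad\tau_d+\frac{b(d-2)}{d-b(d-2)}<\frac d6+\frac12.
\]
For $d=5$ these read $\frac12<\frac56$ and $\frac76<\frac43$. For $d\ge6$ the second follows from the first, because $b(d-2)\le\lfloor\log_2(d-1)\rfloor\le d/3$. For $6\le d\le14$, the values $b(0),\dots,b(11)=0,1,1,2,1,2,2,3,1,2,2,3$ give the following bounds, each less than $d/6$.
\[
\begin{array}{c|ccccccccc}
d&6&7&8&9&10&11&12&13&14\\ \hline
\tau_d\le&0.90&0.90&1.10&1.24&1.52&1.45&1.50&1.55&1.69
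\end{array}
\]
For $d\ge15$, put $\ell=\lfloor(d+1)/4\rfloor$, so that $2^\ell\ge d-2$. The integers $0,\dots,d-3$ have at most $\ell$ binary digits, and each digit equals $1$ for at most half of them. Hence
\[
\tau_d\le\frac{(d-2)\ell}{2(d-\ell)}\le\frac{(d-2)(d+1)}{2(3d-1)}<\frac d6.
\]

(b) The case $r=1$ is an equality. For $r\ge9$ we have $W(r)\ge\frac{17}4>4>1+\frac{3(r-1)}d$. For $2\le r\le8$, use $d\ge\max\{7,r+1\}$ and the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
r&2&3&4&5&6&7&8\\ \hline
W(r)&\frac32&2&\frac73&\frac{17}6&\frac{19}6&\frac72&\frac{15}4\\
1+\frac{3(r-1)}{\max\{7,\,r+1\}}&\frac{10}7&\frac{13}7&\frac{16}7&\frac{19}7&\frac{22}7&\frac{13}4&\frac{10}3
\end{array}
\]
In each column, the value of $W(r)$ is larger than the entry below it. \qed

\end{document}
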